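# Weak Annihilation in $B\to V\gamma$ beyond Colour Transparency

Claude

*Autonomous unpublished manuscript*

## Abstract

We reconsider weak annihilation in $B\to V\gamma$ ($V=\rho,K^*$) in the heavy-quark limit. For current-current operators this amplitude is usually written as the decay constant of $V$ times a $B\to\gamma$ form factor, up to corrections of order $\alpha_s$ or $\Lambda_{QCD}/m_b$. We show that this product is incomplete at its own order. Our main results are:

* Two further mechanisms contribute at order $\alpha_s^0$ and at the same power of $1/m_b$. In the first, the spectator quark radiates a collinear gluon into $V$. In the second, $V$ absorbs a soft gluon from the $B$ meson, so that colour transparency fails.
* We calculate both and obtain the complete annihilation amplitude at this order, for all operators $Q_{1\ldots6}$. It contains twist-3 distribution amplitudes of $V$ and one new moment of a known $B$-meson soft function. The photon remains purely left-handed.
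* We evaluate this moment at one loop in a partonic state. It is finite and non-zero, so soft exchange survives in the diagrams for which it had been argued to cancel.
* In $\bar B^0\to\rho^0\gamma$ the new terms carry the large coefficient $C_1$. With sum-rule input they exceed the conventional current-current annihilation term several times, though with large uncertainties.

## 1 Introduction

The QCD factorization formula for $B\to V\gamma$ separates short- and long-distance dynamics at leading power in $\Lambda/m_b$, where $\Lambda\equiv\Lambda_{QCD}$ [1,2]. Weak annihilation is suppressed by one power. It is nevertheless kept in phenomenological work, because it has large Wilson coefficients and governs the isospin asymmetries.

The thesis [1] computes this amplitude at order $\alpha_s^0$ for $Q_{1\ldots6}$. It also gives a one-loop argument that soft and collinear gluons decouple from the emitted meson. Later work has added radiative and power corrections and sum-rule evaluations [4–8]. The $B\to\gamma$ form factor itself has now reached third order in $\alpha_s$ [9]. All these treatments of annihilation start from the same lowest-order amplitude, and it is this starting point that we correct.

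Section 2 states and derives the new factorization formula. Section 3 gives numerical estimates and discusses related work, and Section 4 concludes. The Appendices contain the relations among distribution amplitudes, the normalization of the soft function, and the one-loop calculation.

## 2 Basic Formulas

### 2.1 What is Missing?

We use the operator basis of [1], in which $C_1\approx1$. Consider a term

$$
H=C_s\,O_s+C_x\,O_x=a\,O_s+2C_x\,O_8,\qquad a=C_s+\frac{C_x}{N},
\tag{1}
$$

where $O_s=(\bar q_1q_2)_{V-A}(\bar q_3b)_{V-A}$, $O_x$ has crossed colour indices, and $O_8$ has the colour structure $T^a\otimes T^a$. The meson is $V=q_1\bar q_2$, and the spectator is $\bar q_3$. We write $Q_1,Q_3$ for the charges of $q_1,q_3$ whenever they appear as factors or arguments. In the normalization of [1], the known annihilation coefficient is

$$
Q_3\,a\,b^V,\qquad b^V=\frac{2\pi^2}{F_V}\frac{f_Bm_Vf_V}{m_Bm_b\lambda_B}.
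\tag{2}
$$

Let $V$ have momentum $k$, and let its quarks have momenta $p_1=uk+p_\perp$ and $p_2=\bar uk-p_\perp$, with $\bar u=1-u$. A soft gluon $S$ of momentum $l$, in the gauge $k\cdot S=0$, couples to the pair through

$$
\frac{p_1\cdot S}{p_1\cdot l}-\frac{p_2\cdot S}{p_2\cdot l}\simeq\frac{p_\perp\cdot S}{u\bar u\;k\cdot l}\sim\frac{\Lambda}{m_b}.
\tag{3}
$$

Appendix C of [1] sets $p_\perp=0$, and then (3) vanishes. However, a $V-A$ current cannot produce a transverse meson from exactly collinear massless quarks either. The amplitude (2) is itself of first order in $p_\perp/m_b$. The dipole coupling (3) can supply the required unit of angular momentum at the same cost, and so it has to be kept.

### 2.2 Notation and Non-Perturbative Input

We neglect light-quark masses and put $m\equiv m_B\simeq m_b$ and $\epsilon=\Lambda/m$. With $n=(1,0,0,1)$ and $\bar n=(1,0,0,-1)$, the meson and photon momenta are $k=mn/2$ and $q=m\bar n/2$. For any vector,

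$$
X^\pm=X^0\pm X^3,\qquad X_{R,L}=X^1\pm iX^2 .
$$

The components $X_R$ and $X_L$ carry $J_z=+1$ and $-1$. We write

$$
\pi^\mu=iD^\mu=i\partial^\mu+A^\mu+S^\mu+Q\,\mathcal E^\mu ,
$$

where $A$ is the collinear gluon field, $S$ the soft gluon field and $\mathcal E$ the photon field, with the couplings absorbed. We choose the gauges $A^+=0$, $S^-=0$ and $\mathcal E^\pm=0$.

A left-handed quark field is a Weyl spinor $\psi=(\eta,\xi)^T$. It obeys

$$
\pi^+\eta+\pi_L\xi=0,\qquad \pi_R\eta+\pi^-\xi=0,
\tag{4}
$$

$$
\eta^\dagger\pi^++\xi^\dagger\pi_R=0,\qquad \eta^\dagger\pi_L+\xi^\dagger\pi^-=0 .
\tag{5}
$$

In (5), $\pi$ acts to the left. It gives $+p$ on an outgoing quark and $-\ell$ on the incoming spectator. In (4) it gives $-p$ on an outgoing antiquark. From $\bar\sigma^\mu_{ab}\bar\sigma_{\mu\,cd}=2\varepsilon_{ac}\varepsilon_{bd}$, the Dirac structure of the operators in (1) is

$$
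O=8\Big[(\xi_1^\dagger\xi_2)(\eta_3^\dagger b_\uparrow)-(\xi_1^\dagger\eta_2)(\eta_3^\dagger b_\downarrow)-(\eta_1^\dagger\xi_2)(\xi_3^\dagger b_\uparrow)+(\eta_1^\dagger\eta_2)(\xi_3^\dagger b_\downarrow)\Big].
\tag{6}
$$

**Vector meson.** For helicity $-1$ and polarization vector $e$, let

$$
N_V=\langle V|\xi_1^\dagger\eta_2|0\rangle=-\tfrac14f_Vm_V\,e^*_L .
$$

Subscripts on square brackets fix momentum fractions. We define

$$
\begin{aligned}
\langle V|[\xi_1^\dagger]_u\,\eta_2|0\rangle&=N_V\,\phi_b(u),\\
\langle V|[\xi_1^\dagger]_u\;i\partial_L\xi_2|0\rangle&=mN_V\,K(u),\\
\langle V|[\xi_1^\dagger]_{\alpha_1}[A_L]_{\alpha_3}[\xi_2]_{\alpha_2}|0\rangle&=mN_V\,T(\alpha_1,\alpha_2,\alpha_3)/\alpha_3 .
\end{aligned}
\tag{7}
$$

The first equation in (4) gives

$$
\bar u\,\phi_b(u)=K(u)+\int_0^{\bar u}\frac{d\alpha_3}{\alpha_3}\,T(u,\bar u-\alpha_3,\alpha_3).
\tag{8}
$$

These are the standard chiral-even twist-3 functions [16,17]. One has $\phi_b=g_\perp^{(v)}-g_\perp^{(a)\prime}/4$ and $T=\Phi_3^\parallel+\tilde\Phi_3^\parallel$ (Appendix A).

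**$B$ meson.** Let $\xi_s^\dagger,\eta_s^\dagger$ be the soft spectator fields and $h$ the static $b$ field. Rotational invariance gives

$$
\langle0|\xi_s^\dagger h_\downarrow|\bar B\rangle=\langle0|\eta_s^\dagger h_\uparrow|\bar B\rangle\equiv N_B\propto f_Bm .
$$

The label $\omega_1$ always denotes a soft plus momentum, and $\omega_2$ a soft minus momentum. The operators $[\xi_s^\dagger]_{\omega_1}h_\downarrow$ and $[\eta_s^\dagger]_{\omega_2}h_\uparrow$ both define the leading-twist distribution amplitude, whose first inverse moment is $1/\lambda_B$. We also need

$$
\langle0|[\xi_s^\dagger]_{\omega_1}[S_R]_{\omega_2}h_\uparrow|\bar B\rangle=-2N_B\,\frac{\Phi_G(\omega_1,\omega_2)}{\omega_2}.
\tag{9}
$$

In a general gauge, $\omega_2S_R$ becomes the field strength $[\pi^-,\pi_R]$ on the ray along $n$. The spectator sits on the ray along $\bar n$, and straight Wilson lines connect both to the origin. Thus $\Phi_G$ is the soft function introduced in [13] and studied in [14,15]. The factor $-2$ gives it the usual normalization $(\lambda_E^2+\lambda_H^2)/3$ (Appendix B).

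### 2.3 The Factorization Formula

By annihilation we mean that the four-quark operator absorbs the spectator and creates both valence quarks of $V$. Order $\alpha_s^0$ comprises all tree graphs with just these quark lines and any number of external gluons. As usual, the coupling of an external gluon belongs to the hadronic matrix element.

At this order, and up to relative corrections of order $\epsilon$,

$$
\boxed{\;\langle V\gamma|H|\bar B\rangle=-8\,\mathcal E_R\,\frac{N_VN_B}{\lambda_B}\,\Big[Q_3\,a+C_x\,\Delta(Q_1,Q_3)\Big]\;}
\tag{10}
$$

with

$$
\Delta(Q_1,Q_3)=\frac1N\Big[Q_3\,I_g-Q_1\,I_q-2\,Q_3\,r\,X_V\Big].
\tag{11}
$$

The vector meson enters through

$$
I_g=\int\!\mathcal D\alpha\,\frac{T}{\alpha_3^2},\qquad I_q=\int\!\mathcal D\alpha\,\frac{T}{\alpha_1\alpha_3},\qquad X_V=\int_0^1\!du\,\frac{\phi_b(u)}{u}-\kappa\,(I_q+2I_g),
\tag{12}
$$

where $\kappa=N^2/(N^2-1)$ and $\mathcal D\alpha=d^3\alpha\,\delta(1-\sum_i\alpha_i)$. The $B$ meson enters through

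$$
r=\lambda_B\int\!d\omega_1\,d\omega_2\,\frac{\Phi_G(\omega_1,\omega_2)}{(\omega_1-i0)(\omega_2-i0)^2}.
\tag{13}
$$

The first term in (10) is the known result (2). The second is new. None of $I_g$, $I_q$, $X_V$ and $r$ is suppressed by $1/m$ or $\alpha_s$. Only $\mathcal E_R$ occurs, so the photon has helicity $-1$.

### 2.4 Power Counting

The sum of tree graphs attached to a line is the iterative solution of its field equation. We therefore solve (4) and (5) and insert the solutions in (6). Propagators of virtuality $\Lambda^2$ are left inside the hadronic matrix elements. All transverse momenta, transverse gluon fields and soft momenta are of order $\Lambda$.

**Lines 1, 2 and $b$ without the photon.** On lines 1 and 2, $\pi^+\sim m$ implies $\eta=O(\epsilon)\,\xi$. Eliminating $\eta$ shows that soft gluons couple through $\pi_R\pi_L/\pi^+\sim\Lambda^2/m$. Absorbing one produces $\pi^-\sim\Lambda$, so the relative change of $\xi$ is $O(\epsilon)$. A gluon attached to the $b$ line also costs a factor $\epsilon$.

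**Line 3 without the photon.** The spectator may enter the vertex directly. It may also emit a collinear gluon, after which the line carries momentum $\alpha_3k-\ell$. Equation (5) then gives

$$
\xi_3^\dagger=\frac{\eta_s^\dagger A_L}{\omega_2},\qquad \eta_3^\dagger=O(\epsilon).
\tag{14}
$$

This emission costs no power of $\epsilon$. Every further emission costs one.

**The photon.** Emission from the soft spectator gives the line momentum $q-\ell$, and (5) yields

$$
\eta_3^\dagger=Q_3\,\frac{\mathcal E_R\,\xi_s^\dagger}{\omega_1},\qquad \xi_3^\dagger=O(\mathcal E/m).
\tag{15}
$$

Soft gluons along this line build up the Wilson line in the direction $\bar n$. Emission from a quark of charge $Q$ with momentum $xk$ gives

$$
\eta^\dagger=-Q\,\frac{\mathcal E_R\,\xi^\dagger}{xm},\qquad \delta\xi^\dagger=O(\epsilon\,\mathcal E/m).
\tag{16}
$$

Emission from line 2 or from the $b$ quark is also at most $O(\mathcal E/m)$. Thus (15) is the only emission enhanced by $1/\epsilon$.

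The pair $\xi_1^\dagger\xi_2$ has $J_z=0$. A transverse meson therefore requires at least one collinear transverse factor, either a derivative or a field $A$. The largest terms containing such a factor are of order $\mathcal E/m$. They fall into two classes.

**Class I.** The photon is emitted as in (15), and the transverse factor comes with an $O(\epsilon)$ correction to another line. The field $\eta_3^\dagger$ occurs only in the first two terms of (6). This leaves three candidates:

1. The small component $\eta_2$. It gives $-8aQ_3\mathcal E_RN_VN_B/\lambda_B$, the first term of (10).
2. The change of $\xi_1^\dagger\xi_2$ in the soft field. It is computed in Section 2.6.
3. A collinear gluon emitted from the $b$ quark, which must appear in $b_\uparrow$. The emission gives $\delta b=-\not\!k\not\!\!A\,h/m^2$. Its left-handed part contains $k\cdot\sigma=m\,\mathrm{diag}(0,1)$ on the left, so $\delta b_\uparrow=0$.

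**Class II.** The photon is not enhanced, so the transverse factor must cost nothing and has to come from (14). There are two possibilities:

1. The field $\xi_3^\dagger$ enters the vertex. Then (6) requires $\eta_1^\dagger$, so the photon must be emitted from line 1.
2. Line 3 emits the photon after the gluon and enters the vertex as $\eta_3^\dagger$.

The opposite ordering on line 3, photon first and gluon second, produces only $\xi_3^\dagger$ at order $\mathcal E/m$. This multiplies $\eta_1^\dagger=O(\epsilon)$ and drops out. The list is therefore complete.

### 2.5 The Collinear-Gluon Contribution

Inserting (14) and (16) in the first and third terms of (6) gives the sum of class II:

$$
O_8\to 8\,\frac{\mathcal E_R}{m}\left(\frac{Q_1}{\alpha_1}-\frac{Q_3}{\alpha_3}\right)(\xi_1^\dagger T^a\xi_2)\,\frac{\eta_s^\dagger A_LT^ah_\uparrow}{\omega_2}.
\tag{17}
$$

The $B$ meson projects $T^cT^a$ onto $\delta^{ca}/2N$. The corresponding term from $O_s$ vanishes by colour. With (7) and the coefficient $2C_x$ from (1), we find

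$$
-8\,\mathcal E_R\,\frac{N_VN_B}{\lambda_B}\,\frac{C_x}{N}\,\big(Q_3I_g-Q_1I_q\big).
\tag{18}
$$

Photon emission from a quark of $V$ thus contributes at the leading order of the annihilation amplitude. Here the enhancement $1/\lambda_B$ comes from the gluon emission.

### 2.6 The Soft-Gluon Contribution

We need $\xi_1^\dagger T^a\xi_2$ to first order in a soft gluon with incoming minus momentum $\omega_2$. The $O(\epsilon)$ terms containing a collinear factor have the form $S_R(p_L\text{ or }A_L)$ or $S_L(p_R\text{ or }A_R)$. Terms of the second kind lead to $\langle0|\xi_s^\dagger S_Lh_\uparrow|\bar B\rangle$, which vanishes because the operator has $J_z=-2$. We keep the first kind.

The soft gluon can be absorbed by either quark or by a collinear gluon. For the last case we use the Yang–Mills constraint $D_\mu\partial^+A^\mu=0$. Its quark source term would add a loop or another quark line, and so belongs to order $\alpha_s$. With $\partial^+\to i\alpha_3m$, the leading terms are

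$$
\tfrac12(i\alpha_3m)^2\,\delta A^--i(i\alpha_3m)[S_\mu,A^\mu]=0 .
$$

Since $S_\mu A^\mu\supset-S_RA_L/2$, this gives

$$
\delta A^-=-\frac{[S_R,A_L]}{\alpha_3m}.
\tag{19}
$$

Let $x_1$ be the momentum fraction of the quark, equal to $u$ or $\alpha_1$. The first equation in (5) gives $\delta\eta_1^\dagger=-\xi_1^\dagger S_R/(x_1m)$. The second equations in (4) and (5) become

$$
\begin{aligned}
\omega_2\,\delta\xi_2&=-S_R\,\eta_2-\delta A^-\xi_2,\\
\omega_2\,\delta\xi_1^\dagger&=-\frac{\xi_1^\dagger S_R\,(p_{1L}+A_L)}{x_1m}+\xi_1^\dagger\,\delta A^- .
\end{aligned}
\tag{20}
$$

The Feynman prescription is $\omega_2\to\omega_2-i0$. Combining (19) and (20),

$$
\delta(\xi_1^\dagger T^a\xi_2)=-\frac1{\omega_2}\left\{\xi_1^\dagger T^aS_R\,\eta_2+\frac{\xi_1^\dagger S_R(p_{1L}+A_L)T^a\xi_2}{x_1m}-\frac{\xi_1^\dagger[T^a,[S_R,A_L]]\,\xi_2}{\alpha_3m}\right\}.
\tag{21}
$$

We now project on the colour-singlet meson. A two-particle colour matrix $M$ gives $\mathrm{tr}\,M/N$. A three-particle matrix $M^c$, multiplying $A^c$, gives $\mathrm{tr}(M^cT^c)/(NC_F)$. In units of $\delta^{ab}/2N$, where $b$ is the colour of the soft gluon,

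$$
T^aT^b\to1,\qquad T^bT^cT^a\to1-\kappa,\qquad [T^a,[T^b,T^c]]\to2\kappa .
$$

With (7) we obtain

$$
\langle V|\delta(\xi_1^\dagger T^a\xi_2)|0\rangle=-\frac{N_V\,S_R^a}{2N\omega_2}\left[1+\int_0^1\!du\,\frac{K(u)}{u}+(1-\kappa)I_q-2\kappa I_g\right].
\tag{22}
$$

By (8), $\int du\,K/u+I_q=\int du\,\phi_b/u-1$. The bracket in (22) is therefore $X_V$. The singlet operator again gives zero by colour.

We multiply (22) by $16C_x\,\eta_3^\dagger T^ah_\uparrow$ and use (15) and (9). The result is

$$
-8\,\mathcal E_R\,\frac{N_VN_B}{\lambda_B}\,\frac{C_x}{N}\,\big(-2\,Q_3\,r\,X_V\big).
\tag{23}
$$

Together with (18), this establishes (10).

There are three checks on (21):

* For two partons, $\eta_2=p_{1L}\xi_2/(\bar um)$. Then (21) is proportional to $p_{1L}/(u\bar u)$ and reproduces the eikonal result (3), including its sign.
* Replacing $T^a$ by the unit matrix gives $-\omega_2\,\delta(\xi_1^\dagger\xi_2)+m\,\delta\eta_1^\dagger\,\eta_2=0$, with the three-parton terms included. This is conservation of the singlet current.
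* A free gluon obeys $A^-=(p_RA_L+p_LA_R)/p^+$. Minimal substitution, $p_R\to p_R-[S_R,\,\cdot\,]$, reproduces (19).

### 2.7 The Annihilation Coefficients

After a Fierz transformation where needed, (10) covers all insertions of $Q_{1\ldots4}$. The operators $Q_{5,6}$ have two kinds of insertion.

**Scalar insertion.** In $[\bar q_1(1+\gamma_5)q_2][\bar q_3(1-\gamma_5)b]$, the first bracket contains one small spinor component. It is therefore $O(\epsilon)$, or $O(\mathcal E/m)$ if it emits the photon. Its two large components carry $J_z=-1$. The spectator is now right-handed, so $R$ and $L$ are interchanged in (14) and (15).

In class I the photon has $J_z=-1$, and $V$ must have $J_z=+1$. This requires two collinear factors of type $R$ and is suppressed by a further power of $\epsilon$. In class II the gluon $A_R$ leaves $V$ with $J_z=0$. Neither class contributes. Only the term with a directly annihilated spectator remains, so the $a_6$ terms of [1] are complete at this order.

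**Vector insertion.** For $\rho^0$, the meson can also be produced by the current $(\bar qq)_{V+A}$. Charge conjugation turns its octet part into a $V-A$ octet current of an antitriplet field with charge $-Q_q$. The vector meson is $C$-odd, so $N_V$ changes sign. The new term is then $-C_x\Delta(-Q_q,Q_3)$.

Let $\delta a^p$ denote the amount to be added to the coefficient $a^p_{ann}$ of [1], for $p=u,c$. With $V^-=\rho^-$ or $K^{*-}$,

$$
\begin{aligned}
\delta a^c(V^-\gamma)&=b^V\,C_3\,\Delta(Q_d,Q_u),\\
\delta a^u(V^-\gamma)&=b^V\,(C_2+C_3)\,\Delta(Q_d,Q_u),\\
\delta a^{u,c}(\bar K^{*0}\gamma)&=b^{K^*}C_3\,\Delta(Q_d,Q_d),\\
\delta a^c(\rho^0\gamma)&=b^\rho\left[C_3\,\Delta(Q_d,Q_d)+(C_4+C_6)\,I_q/N\right],\\
\delta a^u(\rho^0\gamma)&=\delta a^c(\rho^0\gamma)-b^\rho\,C_1\,\Delta(Q_u,Q_d).
\end{aligned}
\tag{24}
$$

The term with $C_4+C_6$ comes from the flavour-singlet currents. In the valence amplitude their $d\bar d$ and $u\bar u$ components cancel. In (18) they leave a remainder proportional to $Q_u-Q_d=1$.

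### 2.8 A Comment on Convergence and Higher Orders

The standard endpoint behaviour is $T\propto\alpha_1\alpha_2\alpha_3^2$, $\phi_b(u)=O(u)$ [16,17], and $\Phi_G\propto\omega_1\omega_2^2$ [13,14]. With it, all integrals in (12) and (13) converge at the endpoints, and no cutoff parameter is needed. We take this behaviour from the literature.

Equation (10) is a tree-level matching result. We have neither proved factorization to all orders nor computed the $O(\alpha_s)$ corrections to $\Delta$. At that order the radiative tail of $\Phi_G$ [14] must be treated together with the matching corrections. The moments should be taken at a scale of order $\sqrt{m\Lambda}$, and their scale dependence is not compensated at the order considered here.

## 3 Phenomenology

### 3.1 Numerical Results

For the $\rho$ meson, the conformal expansion of [17] reads

$$
T=360\,\alpha_1\alpha_2\alpha_3^2\left[\zeta_3+\omega_3(\alpha_1-\alpha_2)+\tfrac12\tilde\omega_3(7\alpha_3-3)\right].
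\tag{25}
$$

Let $a_2^\parallel$ be the second Gegenbauer moment of the twist-2 amplitude $\phi_\parallel$. For $N=3$, Appendix A gives

$$
\begin{aligned}
I_g&=15\zeta_3-12\tilde\omega_3,\qquad I_q=15\zeta_3-3\omega_3-\tfrac32\tilde\omega_3,\\
X_\rho&=\frac32+\frac{a_2^\parallel}{4}-\frac{1055}{24}\zeta_3+\frac32\omega_3+\frac{237}{8}\tilde\omega_3 .
\end{aligned}
\tag{26}
$$

The soft term survives even for asymptotic distribution amplitudes, where $T=0$ and $X_\rho=3/2$.

For the current-current operators, (24) amounts to replacing the coefficients $a_1$ and $a_2$ in the annihilation amplitudes by

$$
\begin{aligned}
a_1^{\rm eff}&=a_1+\frac{C_2}{3}\left(I_g-2rX_\rho+\tfrac12I_q\right)&&(\rho^-\gamma),\\
a_2^{\rm eff}&=a_2+\frac{C_1}{3}\left(I_g-2rX_\rho+2I_q\right)&&(\rho^0\gamma).
\end{aligned}
\tag{27}
$$

The least known quantities, $r$ and $I_g$, drop out of the relation

$$
C_1a_1^{\rm eff}-C_2a_2^{\rm eff}=C_1^2-C_2^2-\tfrac12C_1C_2\,I_q .
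\tag{28}
$$

To estimate $r$ we use the exponential case of the model in [13],

$$
\Phi_G=\frac{\lambda_E^2+\lambda_H^2}{6}\,\frac{\omega_1\omega_2^2}{\lambda_B^5}\,e^{-(\omega_1+\omega_2)/\lambda_B},\qquad r=\frac{\lambda_E^2+\lambda_H^2}{6\lambda_B^2}.
\tag{29}
$$

Sum rules give central values $\lambda_E^2+\lambda_H^2=0.09\,\mathrm{GeV}^2$ [19] and $0.29\,\mathrm{GeV}^2$ [18]. With $\lambda_B=0.35\,\mathrm{GeV}$, these correspond to $r\approx0.1$ and $r\approx0.4$.

From [17] we take $(a_2^\parallel,\zeta_3,\omega_3,\tilde\omega_3)=(0.15,\,0.030,\,0.15,\,-0.09)$ at 1 GeV and $(0.10,\,0.020,\,0.09,\,-0.04)$ at 2 GeV. We use $C_1=1.12$ and $C_2=-0.27$. Substitution in (26) and (27) gives the following values.

| Input | $I_g$ | $I_q$ | $X_\rho$ | $r$ | $a_1^{\rm eff}$ | $a_2^{\rm eff}$ | $(2a_1^{\rm eff}-a_2^{\rm eff})/3$ |
|---|---|---|---|---|---|---|---|
| Valence term only | | | | | 1.03 | 0.10 | 0.65 |
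| Asymptotic | 0 | 0 | 1.50 | 0.1 | 1.06 | −0.01 | 0.71 |
| | | | | 0.4 | 1.14 | −0.34 | 0.87 |
| Ref. [17], 2 GeV | 0.78 | 0.09 | −0.40 | 0.1 | 0.95 | 0.49 | 0.47 |
| | | | | 0.4 | 0.93 | 0.58 | 0.42 |
| Ref. [17], 1 GeV | 1.53 | 0.14 | −2.22 | 0.1 | 0.85 | 0.94 | 0.25 |
| | | | | 0.4 | 0.73 | 1.44 | 0.00 |

The last column, multiplied by $b^\rho$, is the current-current part of $a^u_{ann}(\rho^-\gamma)-a^u_{ann}(\rho^0\gamma)$. This difference drives their contribution to the isospin asymmetry. With the sum-rule input it falls by about 30% or more. For $K^*\gamma$ the new terms are small, since they are either CKM suppressed or proportional to $C_3$.

The table indicates sizes and is not a precision prediction. The scale dependence is strong, and the $\tilde\omega_3$ term in $I_g$ exceeds the $\zeta_3$ term, so the conformal expansion converges poorly. In addition, $\Phi_G$ is complex in general [14,15]. The moment $r$ can therefore carry a strong phase without any factor of $\alpha_s$, which the model (29) omits.

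### 3.2 Related Calculations

The colour-transparency argument for annihilation was used in [1–3], following the treatment of non-leptonic decays in [10]. The cancellation at leading twist [10,21] is not affected by our result. The soft dipole coupling is a power correction there. It becomes a leading effect here because the leading-twist amplitude vanishes.

References [4,5] retain the form (2) and add spectator scattering and virtual photons. The sum-rule analyses [6,7] improve the photon emission in the factorized annihilation amplitude, and [6] also includes soft gluons emitted from penguin loops. Reference [8] adds short-distance and power corrections to the factorized amplitude. The next-to-leading-order annihilation calculations in [20] concern the leading-twist amplitudes of $B\to(K,\pi)\ell^+\ell^-$. To our knowledge, none of these works contains (18) or (23).

Three earlier ideas are close to ours.

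* Arnesen, Rothstein and Stewart [12] found that a three-parton state, whose gluon comes from the spectator, contributes to leading-order annihilation in $B\to M_1M_2$. Equation (18) is the radiative counterpart of their mechanism.
* Beneke, Rohrer and Yang [11] stressed that transverse $B\to VV$ amplitudes require parton transverse momenta. They showed that spectator scattering then has an endpoint divergence. In our case a photon replaces one meson, and the soft exchange can be expressed through the moment (13).
* Qin, Shen, Wang and Wang [13] introduced $\Phi_G$ for the penguin contribution to $B\to\gamma\gamma$. Bartocci et al. [14] classified such functions and noted their role beyond the eikonal limit.

## 4 Conclusions

We have derived the complete annihilation amplitude for $B\to V\gamma$ at order $\alpha_s^0$ and at its first non-vanishing power. It has three terms, of which only one was previously included. The other two describe a collinear gluon radiated by the spectator and a soft gluon absorbed by the vector meson. Both survive relative to the conventional term as $m_b\to\infty$.

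Annihilation is therefore not determined by $f_Vm_V$ and the $B\to\gamma$ form factor alone, however precisely the latter is known. It can still be written in factorized form at this order, using the moments (12) and (13). The prediction of a left-handed photon is unchanged, while the annihilation amplitude in $\bar B^0\to\rho^0\gamma$ can change by more than its conventional size. Better predictions for the $\rho\gamma$ isospin asymmetry require a determination of $I_g$ and $r$, together with the one-loop corrections to (11).

## Appendix A: The Twist-3 Moments

We use the Lorentz-invariance relation among distribution amplitudes [16,22], which we rederive in our conventions to fix the signs. For any light-like $z$,

$$
\langle V|\bar q_1(z)\not\!z\,(1-\gamma_5)[z,0]\,q_2(0)|0\rangle=f_Vm_V\,(e^*\!\cdot z)\int_0^1\!du\,e^{iuk\cdot z}\phi_\parallel(u).
$$

We differentiate in a transverse direction at $z=t\bar n$ and take the $L$ component. The derivative acts on $\not\!z$, on the quark field and on the Wilson line. These three terms give $\phi_b$, $K$ and $T$, respectively. For $f(u)=e^{iumt}$, and hence for general $f$,

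$$
\int\!du\,f\,(\phi_\parallel-\phi_b)=-\int\!du\,f'K-\int\!\mathcal D\alpha\,T\,\frac{f(\alpha_1+\alpha_3)-f(\alpha_1)}{\alpha_3^2}.
$$

Eliminating $K$ with (8) gives

$$
\int\!du\,(f-\bar uf')\,\phi_b=\int\!du\,f\phi_\parallel+\int\!\mathcal D\alpha\,T\,\frac{f(\alpha_1+\alpha_3)-f(\alpha_1)-\alpha_3f'(\alpha_1)}{\alpha_3^2}.
\tag{A1}
$$

By chirality and helicity, $T$ is a combination of $\Phi_3^\parallel$ and $\tilde\Phi_3^\parallel$. Choosing polynomials for $f$ shows that its contributions to the second and third moments of $\phi_b$ in the variable $2u-1$ are

$$
\frac43\int\!\mathcal D\alpha\,T,\qquad \int\!\mathcal D\alpha\,T\,(6\alpha_1+2\alpha_3-2).
$$

For (25) these equal $\frac43\zeta_3$ and $\frac47\zeta_3+\frac3{14}\omega_3-\frac3{28}\tilde\omega_3$. They agree with the moments of $g_\perp^{(v)}-g_\perp^{(a)\prime}/4$ obtained from [17]. This fixes the signs and the normalization in (25).

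Now choose $f=-\ln u/\bar u$, for which $f-\bar uf'=1/u$. The twist-2 term of (A1) is $\frac32+\frac14a_2^\parallel$. The remaining integrals are elementary, and their coefficients are:

| | $\zeta_3$ | $\omega_3$ | $\tilde\omega_3$ |
|---|---|---|---|
| Last term of (A1) | $20/3$ | $-15/8$ | $15/16$ |
| $I_q$ | $15$ | $-3$ | $-3/2$ |
| $I_g$ | $15$ | $0$ | $-12$ |

Inserting these in (12), with $\kappa=9/8$, gives (26).

## Appendix B: Normalization of the Soft Function

The sign in (9) matters for (27), so we derive it from the tree-level equations of motion. Define spin matrices $M[Y]$ by

$$
\langle0|\psi_a^\dagger\,Y\,h_c|\bar B\rangle=N_B\,M[Y]_{ca},
$$

where $Y$ is a product of left-acting $\pi$'s. Rotational invariance gives

$$
M\big[[\pi^0,\pi^i]\big]=c_E\,\sigma^i,\qquad M[\pi^i\pi^j]=c_0\,\delta^{ij}+\tfrac i2c_H\,\varepsilon^{ijk}\sigma^k .
$$

With $\bar\Lambda=m_B-m_b$, the heavy- and light-quark equations are

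$$
M[Y\pi^0]=-\bar\Lambda\,M[Y],\qquad M[\pi^0Y]+M[\pi^iY]\,\sigma^i=0 .
$$

They imply $M[\pi^i]=\bar\Lambda\sigma^i/3$ and $c_0=\bar\Lambda^2/3-c_E+c_H$. The $\downarrow\downarrow$ and $\uparrow\uparrow$ elements of $M[(\pi^+)^2]$ are the second moments of the two $B$-meson distribution amplitudes:

$$
\langle\omega^2\rangle_+=2\bar\Lambda^2-2c_E+c_H,\qquad \langle\omega^2\rangle_-=\tfrac23\bar\Lambda^2+c_H .
$$

Grozin and Neubert [18] give these as $2\bar\Lambda^2+(2\lambda_E^2+\lambda_H^2)/3$ and $(2\bar\Lambda^2+\lambda_H^2)/3$. Hence $c_E=-\lambda_E^2/3$ and $c_H=\lambda_H^2/3$, and

$$
M\big[[\pi^-,\pi_R]\big]_{\uparrow\downarrow}=2(c_E-c_H)=-\tfrac23(\lambda_E^2+\lambda_H^2).
$$

Since $[\pi^-,\pi_R]=\omega_2S_R$ in our gauge, (9) gives $\int d\omega_1d\omega_2\,\Phi_G=(\lambda_E^2+\lambda_H^2)/3$.

## Appendix C: The Soft Region at One Loop

We show that the soft region of the one-gluon diagrams considered in Appendix C of [1] does not cancel. Take a static $b$ quark and a spectator of mass $m_q\sim\Lambda$ at rest, with momentum $\ell$ and spinor $\bar v$. Then $\lambda_B=m_q$.

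By Section 2.6, the attachments of the gluon to $V$ sum to the operator (9). Attachments of its other end to the heavy quark or to a Wilson line vanish by rotational symmetry about the $z$ axis. Only the attachment to the spectator remains.

Let $\tau=-(0,1,i,0)$, so that $\tau\cdot X=X_R$. Let $w=l^-\tau-(\tau\cdot l)\,n$, so that $[\pi^-,\pi_R]=w\cdot S$. The weighted matrix element needed in (13) is

$$
\mathcal R=ig^2C_F\int\!\frac{d^dl}{(2\pi)^d}\,\frac{\bar v\,(\not\!w\not l-2\,\ell\cdot w)\not\!\bar n}{l^2\,(l^2-2\ell\cdot l)\;\omega_1\,\omega_2^2},
$$

with $\omega_1=m_q-l^+-i0$ and $\omega_2=l^--i0$. Averaging over the direction of the transverse momentum $\mathbf l$ turns the numerator into

$$
\frac12\,\bar v\not\!\tau\not\!n\not\!\bar n\left(l^+l^--\frac{2\,\mathbf l^2}{d-2}\right).
$$

We combine the two quadratic denominators into $\int_0^1dx/D^2$, where $D=(l-x\ell)^2-x^2m_q^2$. Keeping $d\neq4$, we integrate by parts first in $\mathbf l$ and then in $l^-$:

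$$
-\frac{2\,\mathbf l^2}{(d-2)\,D^2\omega_2^2}\;\to\;\frac1{D\,\omega_2^2}\;\to\;-\frac{l^+-xm_q}{D^2\,\omega_2}.
$$

The terms in $l^+$ cancel, leaving

$$
\mathcal R=\frac{ig^2C_F\,m_q}{2}\,\bar v\not\!\tau\not\!n\not\!\bar n\;J,\qquad J=\int_0^1\!dx\,x\int\!\frac{d^dl}{(2\pi)^d}\,\frac1{D^2\,\omega_1\omega_2}.
$$

The integral $J$ is finite at $d=4$. We shift $l\to l+x\ell$ and write $1/\omega=i\int_0^\infty dt\,e^{-it\omega}$ for each linear denominator. This gives

$$
J=-\frac{i}{8\pi^2}\int_0^1\!dx\,x\int_0^\infty\!dt\,ds\;e^{-im_q(\bar xt+xs)}\,K_0\big(2xm_q\sqrt{st}\big).
$$

The remaining double integral follows by continuation from

$$
\int_0^\infty\!dt\,ds\;e^{-\beta t-\gamma s}K_0\big(2c\sqrt{st}\big)=\frac{\ln\beta+\ln\gamma-\ln c^2}{2(\beta\gamma-c^2)}.
$$

We obtain

$$
J=\frac{i}{16\pi^2m_q^2}\int_0^1\!dx\left(\ln\frac{\bar x}{x}+i\pi\right)=-\frac1{16\pi m_q^2}.
$$

The left-handed parts of $\bar v\not\!\bar n$ and $\bar v\not\!\tau\not\!n\not\!\bar n$ are $(0,2\xi_s^\dagger)$ and $(0,-8\eta_s^\dagger)$. The weighted operator (9) therefore has the matrix element $i\alpha_sC_FN_B/(2m_q)$. By (13) this equals $-2N_B\,r/m_q$, so

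$$
r=-\frac{i\,\alpha_sC_F}{4}.
$$

The result has no pole, so a search for infrared divergences would not reveal it. Yet it comes from loop momenta $l\sim m_q$, where the coupling is not small, and it is not suppressed by $m_q/m_b$. The absence of infrared divergences in the annihilation diagrams therefore does not imply that soft gluons decouple.
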